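\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\run}{\operatorname{run}}
\newcommand{\row}[1]{\langle #1\rangle}
\newcommand{\U}{\overline{U}}
\newcommand{\V}{\overline{V}}
\newcommand{\K}{\overline{K}}

\title{A Direct Completeness Proof for the Effectful W-Method}
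\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A test suite is complete for a specification if every implementation in a given class that passes the tests has the specified behaviour. Kocsis, Koenders, Moerman, and Rot recently extended the W-method, a classical source of such suites, to automata with effects in a commutative monad. They prove completeness by transporting a categorical testing theory to the Eilenberg-Moore category.

We give a short equational proof in the base category. Passing the tests forces the specification to satisfy the equations of the implementation's state cover, and these equations, together with the outputs on the cover, determine the behaviour. We obtain the theorem in its full generality, in both its Eilenberg-Moore and its Kleisli form. The argument also applies to non-commutative monads, and hence to weighted automata over arbitrary semirings.
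\end{abstract}

\section{Introduction}

The \emph{W-method} of Vasilevskii~\cite{Vas} and Chow~\cite{Chow} compares a black-box implementation with a known deterministic automaton. Each test consists of a word that reaches a state, a few arbitrary letters, and a word that helps to identify the resulting state. The tests are \emph{complete}: within a suitable fault domain, only correct implementations pass all of them.

Kocsis and Rot~\cite{KR} formulated the method in monoidal closed categories. Kocsis, Koenders, Moerman, and Rot~\cite{KKMR} then extended it to automata with effects in a commutative monad~$T$, such as non-deterministic and weighted automata. Their main result is the completeness of this \emph{effectful W-method}~\cite[Theorem~5.7]{KKMR}. They first prove completeness without effects and show that this result applies in the Eilenberg-Moore category $\EM(T)$. They then carry state covers, state characterisers, and the construction of the test suite across the free-forgetful adjunction.

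We prove the same theorem while leaving all testing data in the base category. An effectful state cover is a system of equations, which expresses each successor of a covered state as a $T$-linear combination of covered states. The proof rests on two observations.
\begin{enumerate}
\item Runs depend linearly on their starting state (Lemma~\ref{lem:linear}). Therefore, if the tests pass, the equations of the implementation also hold in the specification.
\item The equations, together with the outputs of the covered states, determine the behaviour (Lemma~\ref{lem:cover}).
\end{enumerate}
Each lemma is a short calculation, and one chain of equalities joins them (Theorem~\ref{thm:direct}). We invoke no earlier completeness theorem; the one without effects is the case $T=\mathrm{Id}$. The category $\EM(T)$ enters only afterwards, when we unfold the terms `behaviour' and `observable' in the statement of~\cite{KKMR}.

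Sections~\ref{sec:automata} and~\ref{sec:effectful} introduce automata and effects, and Section~\ref{sec:testing} proves completeness. Section~\ref{sec:em} deduces the statements of~\cite{KKMR} in their original form. Section~\ref{sec:applications} gives instances, and Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss earlier and future work. Two verifications are written out in the appendices. The reader needs to know monads and monoidal closed categories~\cite{Mac}.

\section{Automata in categories}\label{sec:automata}

We use the automata of~\cite{KKMR}, and omit the subscripts of natural transformations when the types determine them.

\begin{assumption}\label{ass:base}
The category $(\C,\otimes,\one)$ is symmetric monoidal closed, with right unitor~$\rho$, and has binary coproducts. The functor $F\colon\C\to\C$ has a left strength $\sigma\colon X\otimes FZ\to F(X\otimes Z)$. Every object $X$ has a free $F$-algebra $\zeta\colon FF^*X\to F^*X$, with unit $\eta\colon X\to F^*X$.
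\end{assumption}

Fix an initial state object $I$ and an output object $Y$.

\begin{definition}
An \emph{automaton} $\A=(Q,d,i,o)$ is an $F$-algebra $d\colon FQ\to Q$ with maps $i\colon I\to Q$ and $o\colon Q\to Y$. Its \emph{reachability map} $r_\A\colon F^*I\to Q$ is the $F$-algebra homomorphism with $r_\A\circ\eta=i$. Its \emph{behaviour} is $B_\A:=o\circ r_\A$.
\end{definition}

To run an automaton from states other than the initial ones, we use recursion with a parameter. This principle is standard (see~\cite{MU}); Appendix~\ref{app:run} contains a proof.

\begin{lemma}\label{lem:run}
For every $F$-algebra $(Q,d)$ and every $f\colon X\to Q$, there is a unique map $\run(f)\colon X\otimes F^*\one\to Q$ such that
\begin{equation}\label{eq:run}
\run(f)\circ(1\otimes\eta)=f\circ\rho,
\qquad
\run(f)\circ(1\otimes\zeta)=d\circ F\run(f)\circ\sigma.
\end{equation}
For all maps $h\colon X'\to X$ and $F$-algebra homomorphisms $g$ out of $(Q,d)$, we have
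\begin{equation}\label{eq:run-nat}
\run(f\circ h)=\run(f)\circ(h\otimes1),
\qquad
\run(g\circ f)=g\circ\run(f).
\end{equation}
Moreover, $\run(1_Q)$ is the run map of~\cite[Definition~2.7]{KKMR}.
\end{lemma}

\begin{definition}
The \emph{observability map} $\ell_\A\colon Q\to[F^*\one,Y]$ is the currying of $o\circ\run(1_Q)$. The automaton is \emph{observable} if $\ell_\A$ is monic.
\end{definition}

By~\eqref{eq:run-nat}, $\ell_\A\circ f$ is the currying of $o\circ\run(f)$. Hence $\A$ is observable iff $o\circ\run(f)=o\circ\run(f')$ implies $f=f'$ for all parallel maps $f,f'$ into $Q$.

\begin{example}\label{ex:words}
In $\mathbf{Set}$, let $FX=X\times\Sigma$, $\sigma(x,(z,s))=((x,z),s)$, and $I=\one$. Then $F^*\one=\Sigma^*$, and $\run(f)(x,v)$ is the state reached from $f(x)$ on the word~$v$.
\end{example}

\section{Effectful automata}\label{sec:effectful}

Let $(T,\mu,\eta^T)$ be a monad on $\C$, and write $SX=(TX,\mu)$ for the free $T$-algebra. For a $T$-algebra $(Q,q)$ and a map $f\colon X\to Q$, put $f^\#:=q\circ Tf$. The assignment $f\mapsto f^\#$ is a bijection onto the $T$-algebra maps $SX\to(Q,q)$. We use the following rules without comment, where $g$ is a $T$-algebra map:
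\[
f^\#\circ\eta^T=f,\qquad f^\#\circ Th=(f\circ h)^\#,\qquad g\circ f^\#=(g\circ f)^\#.
\]

\begin{assumption}\label{ass:effect}
The output object $Y$ is a $T$-algebra. There is a distributive law $\gamma\colon FT\to TF$, that is, a natural transformation with $\gamma\circ F\eta^T=\eta^T$ and $\gamma\circ F\mu=\mu\circ T\gamma\circ\gamma$. There is also a natural transformation $\chi\colon TX\otimes Z\to T(X\otimes Z)$ with
\begin{equation}\label{eq:chi}
T\rho\circ\chi=\rho,
\qquad
T\sigma\circ\chi=\gamma\circ F\chi\circ\sigma\colon TX\otimes FZ\to TF(X\otimes Z).
\end{equation}
\end{assumption}

Section~\ref{sec:em} derives this assumption from those of~\cite{KKMR}. The automata we test are the $\lambda$-algebras of Arbib and Manes~\cite{AM}, with input and output maps.

\begin{definition}
A \emph{$T$-linear automaton} is an automaton $(Q,d,i,o)$ with a $T$-algebra structure $q\colon TQ\to Q$ such that $o$ is a $T$-algebra map and $d\circ Fq=d^\#\circ\gamma$.
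\end{definition}

Precomposing this equation with $FTf$, for any $f\colon X\to Q$, gives
\begin{equation}\label{eq:linear}
d\circ F(f^\#)=(d\circ Ff)^\#\circ\gamma.
\end{equation}

\begin{example}\label{ex:det}
A \emph{Kleisli automaton} $\A$ consists of maps $\delta\colon FQ\to TQ$, $i\colon I\to TQ$, and $o\colon Q\to TO$. Its \emph{determinisation} $\V\A:=(TQ,\delta^\#\circ\gamma,i,o^\#)$ is $T$-linear, with $q=\mu$ and $Y=SO$, since
$\delta^\#\circ\gamma\circ F\mu=\delta^\#\circ\mu\circ T\gamma\circ\gamma=(\delta^\#\circ\gamma)^\#\circ\gamma$.
\end{example}

Linearity extends from single transitions to runs.

\begin{lemma}\label{lem:linear}
In a $T$-linear automaton, $\run(f^\#)=\run(f)^\#\circ\chi$ for every $f\colon X\to Q$.
\end{lemma}

\begin{proof}
Put $g:=\run(f)$. We check that $g^\#\circ\chi$ satisfies~\eqref{eq:run} for $f^\#$. Both calculations start with the naturality of $\chi$ and~\eqref{eq:run} for $f$, and continue with~\eqref{eq:chi}:
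\begin{align*}
g^\#\circ\chi\circ(1\otimes\eta)&=f^\#\circ T\rho\circ\chi=f^\#\circ\rho,\\
g^\#\circ\chi\circ(1\otimes\zeta)&=(d\circ Fg)^\#\circ T\sigma\circ\chi
=(d\circ Fg)^\#\circ\gamma\circ F\chi\circ\sigma
\overset{\eqref{eq:linear}}{=}d\circ F(g^\#\circ\chi)\circ\sigma.\qedhere
\end{align*}
\end{proof}

\section{Effectful test suites}\label{sec:testing}

Only Assumptions~\ref{ass:base} and~\ref{ass:effect} are in force in this section.

\paragraph{The effectful W-method.}
The following notions are those of~\cite[Sections~3 and~5]{KKMR}. A \emph{test suite} is a map $t$ into $F^*I$. It is \emph{complete} for $\Sp$ with respect to a class of automata if $B_\Sp\circ t=B_\M\circ t$ implies $B_\Sp=B_\M$ for every $\M$ in that class.

\begin{definition}
Let $\A$ be a $T$-linear automaton.
\begin{itemize}
\item An \emph{effectful state cover} for $\A$ is a map $c\colon C\to F^*I$ together with maps $e\colon FC\to TC$ and $j\colon I\to C$ such that
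\begin{equation}\label{eq:cover}
c\circ j=\eta,\qquad (r_\A\circ c)^\#\circ e=r_\A\circ\zeta\circ Fc.
\end{equation}
\item A \emph{state characteriser} for $\A$ is a map $w\colon W\to F^*\one$ together with a map $j_W\colon\one\to W$ such that $w\circ j_W=\eta$, and such that $\ell_\A$ equalises every parallel pair that $[w,1]\circ\ell_\A$ equalises.
\end{itemize}
When $e$, $j$, or $j_W$ is not named, we only require that it exists.
\end{definition}

\begin{definition}
For $a\colon A\to F^*I$ and $w\colon W\to F^*\one$, put
\[
a\cdot w:=\run(1_{F^*I})\circ(a\otimes w)=\run(a)\circ(1\otimes w),
\qquad
a^\uparrow:=[a,\zeta\circ Fa]\colon A+FA\to F^*I,
\]
with runs taken in $(F^*I,\zeta)$. Write $a^{\uparrow k}$ for the result of applying $(-)^\uparrow$ to $a$ a total of $k$ times. The \emph{effectful W-suite} given by $c$, $w$, and $k\in\mathbb N$ is $c^{\uparrow k+1}\cdot w$.
\end{definition}

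\paragraph{Completeness.}
A state cover yields a formula that recovers the whole behaviour from its values on the cover. The formula does not depend on the automaton.

\begin{lemma}\label{lem:cover}
Given $c\colon C\to F^*I$, $e\colon FC\to TC$, and $j\colon I\to C$, there is a map $u\colon F^*I\to TC$ such that
\[
B_\A=(B_\A\circ c)^\#\circ u
\]
for every $T$-linear automaton $\A$ with effectful state cover $(c,e,j)$.
\end{lemma}

\begin{proof}
Let $u\colon(F^*I,\zeta)\to(TC,e^\#\circ\gamma)$ be the $F$-algebra homomorphism with $u\circ\eta=\eta^T\circ j$. Given $\A=(Q,d,i,o)$, put $x:=r_\A\circ c$. By~\eqref{eq:cover}, $x\circ j=i$ and $x^\#\circ e=d\circ Fx$. Hence
\[
x^\#\circ e^\#\circ\gamma=(x^\#\circ e)^\#\circ\gamma=(d\circ Fx)^\#\circ\gamma
\overset{\eqref{eq:linear}}{=}d\circ F(x^\#).
\]
So $x^\#\circ u$ is an $F$-algebra homomorphism, and $x^\#\circ u\circ\eta=x\circ j=i$. It follows that $r_\A=x^\#\circ u$. Postcomposing with the $T$-algebra map $o$ gives the claim.
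\end{proof}

\begin{theorem}\label{thm:direct}
Let $\Sp$ be an observable $T$-linear automaton with state characteriser $w$, let $c\colon C\to F^*I$ be any map, and let $k\in\mathbb N$. Then $c^{\uparrow k+1}\cdot w$ is complete for $\Sp$ with respect to the $T$-linear automata for which $c^{\uparrow k}$ is an effectful state cover.
\end{theorem}

\begin{proof}
Put $a:=c^{\uparrow k}$ and $a':=\zeta\circ Fa$, so that the suite is $[a,a']\cdot w$. Let $\M$ have effectful state cover $(a,e,j)$ and agree with $\Sp$ on the suite.

For a map $f$ from $X$ to the state space of either automaton, let
\[
\row{f}:=o\circ\run(f)\circ(1\otimes w)\colon X\otimes W\to Y
\]
be the uncurrying of $[w,1]\circ\ell\circ f$. It records the responses of the states $f$ to the inputs~$w$. Equations~\eqref{eq:run-nat}, Lemma~\ref{lem:linear}, and the naturality of $\chi$ give
\begin{equation}\label{eq:rows}
\row{r\circ b}=B\circ(b\cdot w),\qquad
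\row{f\circ h}=\row{f}\circ(h\otimes1),\qquad
\row{f^\#}=\row{f}^\#\circ\chi
\end{equation}
for all maps $b$ into $F^*I$ and $h$ into $X$. By the first identity, agreement on the suite means $\row{r_\Sp\circ[a,a']}=\row{r_\M\circ[a,a']}$. Applying the second to the two coprojections, we get
\begin{equation}\label{eq:pass}
\row{r_\Sp\circ a}=\row{r_\M\circ a},\qquad
\row{r_\Sp\circ a'}=\row{r_\M\circ a'}.
\end{equation}
Also by~\eqref{eq:rows}, the map $\row{f^\#\circ e}=\row{f}^\#\circ\chi\circ(e\otimes1)$ depends on $f$ only through $\row{f}$. Therefore
\begin{equation}\label{eq:chain}
\row{(r_\Sp\circ a)^\#\circ e}
\overset{\eqref{eq:pass}}{=}\row{(r_\M\circ a)^\#\circ e}
\overset{\eqref{eq:cover}}{=}\row{r_\M\circ a'}
\overset{\eqref{eq:pass}}{=}\row{r_\Sp\circ a'}.
\end{equation}
Since $\Sp$ is observable and $w$ is a state characteriser, $[w,1]\circ\ell_\Sp$ is monic. Thus $(r_\Sp\circ a)^\#\circ e=r_\Sp\circ a'$, which says that $(a,e,j)$ is an effectful state cover for $\Sp$ as well.

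Finally, $\row{f}\circ(1\otimes j_W)=o\circ f\circ\rho$ by~\eqref{eq:run}, so~\eqref{eq:pass} gives $B_\Sp\circ a=B_\M\circ a$. By Lemma~\ref{lem:cover},
\[
B_\Sp=(B_\Sp\circ a)^\#\circ u=(B_\M\circ a)^\#\circ u=B_\M.\qedhere
\]
\end{proof}

\section{Automata in Eilenberg-Moore and Kleisli categories}\label{sec:em}

We now put Theorem~\ref{thm:direct} in the form stated in~\cite{KKMR}. Fix an object $O$ and take $Y=SO$.

\begin{assumption}[{\cite[Assumptions~4.2, 4.3, 4.5, and~4.13]{KKMR}}]\label{ass:source}
The category $\C$ is symmetric monoidal closed, complete, and cocomplete. The functor $F$ has a left strength $\sigma$, and the monad $T$ is commutative, with monoidal structure $\theta\colon TX\otimes TZ\to T(X\otimes Z)$. Both $F$ and $T$ preserve colimits of $\omega$-chains, and $\EM(T)$ has reflexive coequalisers. There is a distributive law $\gamma\colon FT\to TF$ with
\begin{equation}\label{eq:compat}
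T\sigma\circ\theta\circ(1\otimes\gamma)=\gamma\circ F\theta\circ\sigma\colon TX\otimes FTZ\to TF(X\otimes Z).
\end{equation}
\end{assumption}

Assumption~\ref{ass:base} follows, because an endofunctor of a cocomplete category that preserves colimits of $\omega$-chains has all free algebras~\cite{Ada}. For Assumption~\ref{ass:effect}, take $\chi:=\theta\circ(1\otimes\eta^T)$. The first equation of~\eqref{eq:chi} is the right unit axiom of $\theta$. The second is~\eqref{eq:compat} precomposed with $1\otimes F\eta^T$.

\paragraph{The terms of the statement.}
The theorem of~\cite{KKMR} reads the definitions of Section~\ref{sec:automata} in $\EM(T)$, with initial state object $SI$ and output object $SO$. Its statement therefore refers to the usual symmetric monoidal closed structure $(\boxtimes,S\one,\rho^T)$ of that category~\cite{Seal}, to a functor $F_\EM$, and to a strength $\sigma_\EM$. These are defined as extensions of the corresponding data on $\C$ along $S$. This means that they come with natural isomorphisms
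\[
\varphi\colon F_\EM SX\to SFX,\qquad \bar\theta\colon SX\boxtimes SZ\to S(X\otimes Z),
\]
and that their values on free $T$-algebras are prescribed by
\begin{align}
\varphi\circ F_\EM\mu&=\mu\circ S\gamma\circ\varphi,\label{eq:def-F}\\
\rho^T&=S\rho\circ\bar\theta,\label{eq:def-rho}\\
\varphi\circ F_\EM\bar\theta\circ\sigma_\EM&=S\sigma\circ\bar\theta\circ(1\boxtimes\varphi)\label{eq:def-sigma}
\end{align}
(see~\cite[Section~4.2 and Appendix~G]{KKMR}). Our argument applies to any data satisfying these defining equations, however they are constructed.

An $F_\EM$-automaton $\A=((Q,q),\delta,i,o)$ has an \emph{underlying automaton} in $\C$, namely
\[
\U\A:=(Q,d,i\circ\eta^T,o),\qquad d:=\delta\circ F_\EM q\circ\varphi^{-1}\circ\eta^T,
\]
where $q$ is viewed as a $T$-algebra map $SQ\to(Q,q)$. An effectful state cover or effectful state characteriser for $\A$ is, by definition, an effectful state cover or state characteriser for $\U\A$~\cite[Definitions~5.1 and~5.3]{KKMR}. So only behaviour and observability remain to be unfolded. This is done in Appendix~\ref{app:unfold}, with the following result.

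\begin{proposition}\label{prop:unfold}
Let $\A$ be an $F_\EM$-automaton.
\begin{enumerate}
\item The automaton $\U\A$ is $T$-linear.
\item For every $X$, the triple $(SF^*X,S\zeta\circ\varphi,S\eta)$ is a free $F_\EM$-algebra over $SX$. With this choice of free algebras, $B_\A=(B_{\U\A})^\#$.
\item The automaton $\A$ is observable iff $\U\A$ is observable.
\end{enumerate}
\end{proposition}

Observability and completeness are unaffected by passing along the canonical isomorphism between two choices of free algebra. We use the choice in part~2, for which the test suite written $\widetilde St$ in~\cite{KKMR} is just $St$.

\begin{theorem}[{\cite[Theorem~5.7]{KKMR}}]\label{thm:main}
Under Assumption~\ref{ass:source}, let $\Sp$ be an observable $F_\EM$-automaton with effectful state cover $c$ and effectful state characteriser $w$. For every $k\in\mathbb N$, the suite $S(c^{\uparrow k+1}\cdot w)$ is complete for $\Sp$ with respect to the $F_\EM$-automata for which $c^{\uparrow k}$ is an effectful state cover.
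\end{theorem}

\begin{proof}
Put $t:=c^{\uparrow k+1}\cdot w$, and let $\M$ be an automaton in the class that agrees with $\Sp$ on $St$. By Proposition~\ref{prop:unfold}, $\U\Sp$ and $\U\M$ are $T$-linear and $\U\Sp$ is observable. They agree on $t$, since $B_\A\circ St=(B_{\U\A}\circ t)^\#$ for every $\A$. Theorem~\ref{thm:direct} gives $B_{\U\Sp}=B_{\U\M}$, and applying $(-)^\#$ gives $B_\Sp=B_\M$.
\end{proof}

A Kleisli automaton $\A=(Q,\delta,i,o)$ is an automaton in the Kleisli category for the functor given by $F_\Kl X=FX$ and $F_\Kl f=\gamma\circ Ff$. It induces the $F_\EM$-automaton $\K\A:=(SQ,\delta^\#\circ\varphi,i^\#,o^\#)$, and $\U\,\K\A=\V\A$ by~\eqref{eq:def-F}. Its effectful state covers and characterisers are by definition those of $\K\A$.

\begin{corollary}[{\cite[Corollary~5.8]{KKMR}}]
Under Assumption~\ref{ass:source}, let $\Sp$ be a Kleisli automaton with effectful state cover $c$ and effectful state characteriser $w$, such that $\K\Sp$ is observable. For every $k\in\mathbb N$, the suite $\eta^T\circ(c^{\uparrow k+1}\cdot w)$ is complete for $\Sp$ with respect to the Kleisli automata for which $c^{\uparrow k}$ is an effectful state cover.
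\end{corollary}

\begin{proof}
Let $\A=(Q,\delta,i,o)$ be a Kleisli automaton. A map $g\colon F^*I\to TQ$ is an $F_\Kl$-homomorphism out of $(F^*I,\eta^T\circ\zeta)$ that extends $i$ along $\eta^T\circ\eta$ iff $g\circ\zeta=\delta^\#\circ\gamma\circ Fg$ and $g\circ\eta=i$, that is, iff $g=r_{\V\A}$. Hence this $F_\Kl$-algebra is free, and $B_\A=o^\#\circ r_{\V\A}=B_{\V\A}$. The Kleisli composite of $B_\A$ with $\eta^T\circ t$ is thus $B_{\V\A}\circ t$. By Proposition~\ref{prop:unfold}, $\V\Sp=\U\,\K\Sp$ is observable, so Theorem~\ref{thm:direct} applies to the determinisations.
\end{proof}

\section{Applications}\label{sec:applications}

\paragraph{Deterministic automata.}
Let $T$ be the identity monad, and let $\gamma$ and $\chi$ be identities. Every automaton is then $T$-linear, and effectful state covers are ordinary state covers. Theorem~\ref{thm:direct} gives the completeness of the generalised W-method~\cite[Theorem~3.10]{KKMR} under its original assumptions.

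\paragraph{Non-commutative effects.}
In Example~\ref{ex:words}, let $T$ be \emph{any} monad on $\mathbf{Set}$. Put $\chi(p,z):=T(x\mapsto(x,z))(p)$, and let $\gamma$ be the case $Z=\Sigma$ of $\chi$. The axioms of a distributive law follow from the naturality of $\eta^T$ and $\mu$. The first equation of~\eqref{eq:chi} is immediate, and both sides of the second send $(p,(z,s))$ to $T(x\mapsto((x,z),s))(p)$. So Theorem~\ref{thm:direct} applies even if $T$ is neither commutative nor finitary.

\paragraph{Weighted automata.}
In particular, we may take weights in any semiring. The central step of the proof is then a matrix calculation. Let the rows of $P$ be the configurations reached by the words in $a$, and let the rows of $P^s$ be their successors on the letter $s$. Let the columns of $H$ be the vectors of weights that the states assign to the words in $w$. The cover provides matrices $E_s$ with $E_sP_\M=P^s_\M$, and~\eqref{eq:chain} reads
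\[
E_sP_\Sp H_\Sp=E_sP_\M H_\M=P^s_\M H_\M=P^s_\Sp H_\Sp.
\]
The hypotheses on $\Sp$ and $w$ allow us to cancel $H_\Sp$ on the right.

\section{Related work}\label{sec:related}

The effectful W-method and Theorem~\ref{thm:main} are due to Kocsis, Koenders, Moerman, and Rot~\cite{KKMR}, and theirs is the only earlier proof we know. It combines the theorem without effects (their Appendix~D) with the verification of its hypotheses in $\EM(T)$ (Appendix~G), the lifting of adjunctions to automata (Appendix~H), the transfer of covers and characterisers (Appendix~J), and the transfer of the W-suite (Appendix~K). Our proof lifts no adjunctions, transfers no testing data, and never computes an internal hom of $T$-algebras. Proposition~\ref{prop:unfold} has counterparts in their Remark~4.9, Proposition~4.17, and Appendices~I and~J; we derive it directly from the defining equations. We do not repeat their construction of $F_\EM$, which follows Mulry~\cite{Mul}, or of $\sigma_\EM$. For us these only supply the vocabulary of Theorem~\ref{thm:main}, and Theorem~\ref{thm:direct} is independent of them.

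The outline of our argument comes from the bisimulation proofs for deterministic automata in~\cite{Moe,KJR,KR} and~\cite[Appendix~D]{KKMR}, which descend from~\cite{Vas,Chow}. There, too, the characteriser forces the specification to follow the transitions of the implementation's cover. Our contribution is to observe that Lemma~\ref{lem:linear} lets this argument handle effects within the base category. Checking only generators and extending by linearity is also the idea behind bisimulation up to congruence~\cite{BP}.

Lemma~\ref{lem:cover} adapts the construction of a Kleisli automaton from a \emph{scoop}, due to Arbib and Manes~\cite{AM}. Zetzsche, van Heerdt, Sammartino, and Silva~\cite[Section~4]{ZHSS} give a bialgebraic version. A scoop generates the whole state space, whereas we use only the equations~\eqref{eq:cover}. For weighted automata, the lemma amounts to the familiar fact that simulation matrices preserve behaviour (see~\cite{EsM}). The maps $\row{f}$ are the rows of an observation table, as in the categorical treatments of testing and of learning with effects by van Heerdt, Sammartino, and Silva~\cite{CALF,HSS}.

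\section{Conclusion}\label{sec:conclusion}

The effectful W-method is complete because runs are linear and a state cover, with its outputs, determines the behaviour. Both facts can be checked in the base category, and neither needs the monad to be commutative.

\paragraph{Future work.}
Non-deterministic and weighted tree automata are left open in~\cite{KKMR}, and our proof does not cover them either. For $FX=X\times X$ and the finite powerset monad with its usual distributive law, the second equation of~\eqref{eq:chi} fails because the strength duplicates its parameter. Lemma~\ref{lem:cover} uses neither $\sigma$ nor $\chi$, however. An extension to trees could keep that lemma and replace runs by observations that are linear in the state, for instance by one-hole contexts, in line with the suggestion in~\cite{KKMR}.

\appendix

\section{Proof of Lemma~\ref{lem:run}}\label{app:run}

By symmetry and closedness, $X\otimes(-)$ has a right adjoint $[X,-]$, with counit $\varepsilon\colon X\otimes[X,Q]\to Q$. Let $b\colon F[X,Q]\to[X,Q]$ be the transpose of $d\circ F\varepsilon\circ\sigma$. If $p\colon X\otimes F^*\one\to Q$ has transpose $p'$, then $p\circ(1\otimes\zeta)$ and $d\circ Fp\circ\sigma$ have transposes $p'\circ\zeta$ and $b\circ Fp'$. So $p$ satisfies~\eqref{eq:run} iff $p'$ is a homomorphism into $([X,Q],b)$ that extends the transpose of $f\circ\rho$. By freeness, exactly one such $p'$ exists.

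In each equation of~\eqref{eq:run-nat}, the right-hand side satisfies the instance of~\eqref{eq:run} that defines the left-hand side. For the first this is the naturality of $\rho$ and $\sigma$, and for the second it is the homomorphism property of $g$.

The run map of~\cite{KKMR} is $m\circ\sigma^*$. Here $m\colon F^*(Q\otimes\one)\to Q$ is the homomorphism extending $\rho$, and $\sigma^*\colon Q\otimes F^*\one\to F^*(Q\otimes\one)$ is defined by $\sigma^*\circ(1\otimes\eta)=\eta$ and $\sigma^*\circ(1\otimes\zeta)=\zeta\circ F\sigma^*\circ\sigma$. Postcomposing these two equations with $m$ gives~\eqref{eq:run} for $f=1_Q$.\qed

\section{Proof of Proposition~\ref{prop:unfold}}\label{app:unfold}

Let $((Q,q),\delta)$ be any $F_\EM$-algebra. The definition of $d$ says that $d^\#\circ\varphi=\delta\circ F_\EM q$. Precomposing with $F_\EM Sg$ and using the naturality of $\varphi$, we get
\begin{equation}\label{eq:unfold}
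\delta\circ F_\EM(g^\#)=(d\circ Fg)^\#\circ\varphi
\qquad\text{for every map $g$ into $Q$ in $\C$.}
\end{equation}
All three parts follow from this identity.

\paragraph{Part 1.}
The map $o$ is a $T$-algebra map by assumption. Take $g=q$ in~\eqref{eq:unfold}. Since $q^\#=q\circ\mu$,
\[
(d\circ Fq)^\#\circ\varphi=\delta\circ F_\EM q\circ F_\EM\mu=d^\#\circ\varphi\circ F_\EM\mu
\overset{\eqref{eq:def-F}}{=}(d^\#\circ\gamma)^\#\circ\varphi.
\]
Hence $d\circ Fq=d^\#\circ\gamma$.

\paragraph{Part 2.}
Every $T$-algebra map $SF^*X\to(Q,q)$ is $g^\#$ for a unique $g\colon F^*X\to Q$. By~\eqref{eq:unfold}, the equation $g^\#\circ S\zeta\circ\varphi=\delta\circ F_\EM(g^\#)$ holds iff $g\circ\zeta=d\circ Fg$. Also, $g^\#\circ S\eta=f^\#$ iff $g\circ\eta=f$. So the universal property of $F^*X$ gives that of $SF^*X$. In particular, $r_\A=(r_{\U\A})^\#$, and postcomposing with $o$ gives $B_\A=(B_{\U\A})^\#$.

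\paragraph{Part 3.}
Write $\run_\EM$ for runs in $\A$ and $\run$ for runs in $\U\A$. Let $f\colon X\to Q$. As $\bar\theta$ is invertible, the map $\run_\EM(f^\#)\colon SX\boxtimes SF^*\one\to(Q,q)$ equals $g^\#\circ\bar\theta$ for a unique $g\colon X\otimes F^*\one\to Q$. It satisfies the two equations~\eqref{eq:run} in $\EM(T)$, whose four sides are
\begin{align*}
g^\#\circ\bar\theta\circ(1\boxtimes S\eta)&=(g\circ(1\otimes\eta))^\#\circ\bar\theta
&&\text{by naturality of $\bar\theta$},\\
f^\#\circ\rho^T&=(f\circ\rho)^\#\circ\bar\theta
&&\text{by~\eqref{eq:def-rho}},\\
g^\#\circ\bar\theta\circ(1\boxtimes(S\zeta\circ\varphi))&=(g\circ(1\otimes\zeta))^\#\circ\bar\theta\circ(1\boxtimes\varphi)
&&\text{by naturality of $\bar\theta$},\\
\delta\circ F_\EM(g^\#\circ\bar\theta)\circ\sigma_\EM&=(d\circ Fg\circ\sigma)^\#\circ\bar\theta\circ(1\boxtimes\varphi)
&&\text{by~\eqref{eq:unfold} and~\eqref{eq:def-sigma}}.
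\end{align*}
Cancelling the isomorphisms shows that $g$ satisfies~\eqref{eq:run} in $\C$. Thus $g=\run(f)$, and
\begin{equation}\label{eq:obs}
o\circ\run_\EM(f^\#)=(o\circ\run(f))^\#\circ\bar\theta.
\end{equation}

Suppose $\A$ is observable and $o\circ\run(f)=o\circ\run(f')$. Then $f^\#=(f')^\#$ by~\eqref{eq:obs}, so $f=f'$. Conversely, suppose $\U\A$ is observable, and let $h,h'\colon(Z,z)\to(Q,q)$ be $T$-algebra maps with $o\circ\run_\EM(h)=o\circ\run_\EM(h')$. Precompose with $z\boxtimes1$. Since $h\circ z=h^\#$ and $h'\circ z=(h')^\#$, equations~\eqref{eq:run-nat} and~\eqref{eq:obs} give $o\circ\run(h)=o\circ\run(h')$, so $h=h'$.\qed

\end{document}
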